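\documentclass[10pt]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Knots with slice Bing doubles]
{A short proof that knots with slice Bing doubles are algebraically slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Livingston and Ruberman proved that a knot whose Bing double is topologically slice is algebraically slice. We give a short proof, which obtains a metabolizer for the Blanchfield pairing directly from one cyclic cover of the exterior of the slice disks.
\end{abstract}

\maketitle

Let $U_1 \cup U_2 \cup \alpha$ be the Borromean rings, and let $E$ be the exterior of a knot $K \subset S^3$. Replace a tubular neighborhood of $\alpha$ by $E$, matching the meridian of $K$ with the longitude of $\alpha$ and the longitude of $K$ with the meridian of $\alpha$. The resulting manifold is $S^3$, and the image of $U_1 \cup U_2$ in it is the Bing double $B(K)$. We call $B(K)$ {\it slice} when it is the boundary of a pair of disjoint, locally flat disks in $B^4$. This holds whenever $K$ is slice, and one asks how much of the converse is true.

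The first restrictions on $K$ concerned its signature function. They are due to Harvey~\cite{Har} and Teichner (unpublished), and were sharpened by Cha~\cite{Cha1}. Cimasoni~\cite{Cim} showed that $K$ is algebraically slice when $B(K)$ is boundary slice. Cha, Livingston and Ruberman~\cite{CLR} then removed the boundary hypothesis:

\begin{theorem}\label{mainthm}
Every knot $K$ for which $B(K)$ is slice is algebraically slice.
\end{theorem}

Cha and Kim~\cite{ChaKim} extended this to iterated Bing doubles, and Van Cott~\cite{VanC} simplified the extension. Both papers finish by invoking the argument of~\cite{CLR}. That argument uses covering links to produce an infinite family of relations among the cables of $K$ in the algebraic concordance group. To derive and solve these relations it needs the injectivity of odd cabling on that group, which rests on a formula for Seifert matrices in branched covers and on Levine's theorem that the group has no odd torsion. It also needs a theorem of Kawauchi on classes fixed by cabling.

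The proof given here uses none of these results, and involves no cables or Witt group computations. As in~\cite{Cha1, CLR}, we pass to a finite cover, in which $K$ appears several times. There are two new points. The degree of the cover is chosen to suit the slice disks, so that some integral cohomology class takes the value exactly~$1$ on the meridian of one copy of $K$. The other copies are then twisted by a second variable, which lets us discard them.

Sections~\ref{reviewsection} and~\ref{coversection} each state one auxiliary theorem, and Section~\ref{mainsection} deduces Theorem~\ref{mainthm}. The auxiliary theorems are proved in Section~\ref{proofsection}. The last section compares the argument with earlier work.

\section{Review of Blanchfield pairings}\label{reviewsection}

Let $R$ be a principal ideal domain with involution, and let $F$ be its field of fractions. Suppose that a compact manifold $X$ has a homomorphism from $H_1(X)$ to the group of elements $u \in R$ with $u\bar u = 1$, so that $H_*(X;R)$ is defined. If $H_2(X;R)$ is torsion, the universal coefficient theorem gives natural isomorphisms
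\begin{equation}\label{uct}
H^2(X;R) \cong \Ext(H_1(X;R),R) \cong \Hom(TH_1(X;R), F/R),
\end{equation}
up to conjugation of the module structure. Here $T$ denotes the torsion submodule.

If $X$ is a closed oriented 3--manifold and $H_*(X;R)$ is torsion, then Poincar\'e duality followed by~\eqref{uct} defines the {\it Blanchfield pairing}
$$\Bl \colon H_1(X;R) \times H_1(X;R) \to F/R.$$
It is nonsingular and Hermitian, and its construction commutes with flat extension of scalars. A {\it metabolizer} is a submodule $P$ with $P = P^\perp$. For any submodule $P$, the modules $H_1(X;R)/P^\perp$, $\Hom(P,F/R)$ and $P$ are isomorphic up to conjugation. So if $H_1(X;R)$ is finite dimensional over a subfield of $R$ preserved by the involution, the metabolizers are exactly the half-dimensional submodules on which $\Bl$ vanishes.

Let $M$ be the 0--surgery on $K$, and let $\Lambda = \qq[t,t^{-1}]$, with the meridian acting by $t$. Then $H_*(M;\Lambda)$ is torsion, and $A = H_1(M;\Lambda)$ is the rational Alexander module of $K$. It is finite dimensional over $\qq$ and is annihilated by the Alexander polynomial $\Delta(t)$. We write $\Bl_K$ for its Blanchfield pairing, and use the classical description of algebraic sliceness~\cite{Kea, Lev1}: {\it $K$ is algebraically slice if and only if $\Bl_K$ has a metabolizer.}

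Let $\langle s,t \rangle$ be the free abelian group on $s$ and $t$, written multiplicatively. Give the field $\qq(s,t)$ the involution that inverts $s$ and $t$.

\begin{theorem}\label{criterionthm}
Let $Z$ be a compact oriented 4--manifold whose boundary components $M_0, \dots, M_{n-1}$ are copies of $M$, with meridians $\mu_0, \dots, \mu_{n-1}$. Let $\phi \colon H_1(Z) \to \langle s,t \rangle$ be a homomorphism such that
\begin{equation}\label{phicond}
\phi(\mu_0) = t \qquad \text{and} \qquad \phi(\mu_i) \notin \langle t \rangle \ \text{ for } i \ne 0.
\end{equation}
If $H_2(Z;\qq(s,t)) = 0$, then $K$ is algebraically slice.
\end{theorem}

The proof is in Section~\ref{proofsection}.

\section{Punctured tori and cyclic covers}\label{coversection}

Let $\Sigma$ be a torus with an open disk removed. The manifold $T^2 \times D^2$ is obtained from $\Sigma \times D^2$ by attaching a 2--handle along $\partial \Sigma \times 0$ with the product framing. Its standard handle diagram is the Borromean rings, with $U_1$ and $U_2$ dotted and $\alpha$ given framing zero~\cite[Section 6.1]{GomSti}. In other words, the 0--surgery on $U_1 \cup U_2$ is
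$$\partial(\Sigma \times D^2) = (\Sigma \times S^1) \cup (\partial\Sigma \times D^2),$$
and the second piece is the 0--framed neighborhood of $\alpha$.

Each $U_i$ has a Seifert surface missing $\alpha$, so replacing this neighborhood by $E$ does not alter the zero framing of $U_i$. Hence the 0--surgery on $B(K)$ is
\begin{equation}\label{surgery}
(\Sigma \times S^1) \cup E,
\end{equation}
where $\partial \Sigma \times \mathrm{pt}$ is the meridian of $K$ and $\mathrm{pt} \times S^1$ is its longitude. We identify $\Sigma$ with $\Sigma \times \mathrm{pt}$. By the Mayer--Vietoris sequence, $H_1(\Sigma)$ maps isomorphically to the first homology of~\eqref{surgery}.

The following theorem, also proved in Section~\ref{proofsection}, supplies the cover that we need.

\begin{theorem}\label{coverthm}
Let $W$ be a compact manifold containing $\Sigma$, with $H_*(W,\Sigma;\zz) = 0$. For some $n$ there is an $n$--fold cyclic cover $(\widetilde W, \widetilde \Sigma)$ of $(W,\Sigma)$ with the following properties.
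\begin{enumerate}
\item The surface $\widetilde\Sigma$ is connected and has $n$ boundary circles $\mu_0, \dots, \mu_{n-1}$.
\item $H_*(\widetilde W, \widetilde \Sigma;\qq) = 0$.
\item Some homomorphism $\phi \colon H_1(\widetilde W) \to \langle s,t \rangle$ satisfies~\eqref{phicond}.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{mainthm}}\label{mainsection}

Suppose that $B(K)$ is slice. Locally flat disks have normal bundles~\cite[Section 9.3]{FreQui}, so the slice disks have a compact exterior $W$, whose boundary is~\eqref{surgery}. By Alexander duality, $H_1(\partial W) \to H_1(W)$ is an isomorphism and $H_k(W) = 0$ for $k \ge 2$. Thus $H_*(W,\Sigma;\zz) = 0$. Take $\widetilde W$ and $\phi$ from Theorem~\ref{coverthm}.

The group $H_1(E)$ is generated by $\partial \Sigma$, which is null-homologous in $W$. So the cover is trivial over $E$, and in particular over $\mathrm{pt} \times S^1$. It follows that $\partial \widetilde W$ is the union of $\widetilde \Sigma \times S^1$ and $n$ copies of $E$, with meridians $\mu_0, \dots, \mu_{n-1}$. Set
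$$Z = \widetilde W \cup_{\widetilde \Sigma \times S^1} (\widetilde \Sigma \times D^2).$$
Its boundary consists of the $n$ manifolds $E \cup (\mu_i \times D^2)$, each a copy of $M$. The circle $\mathrm{pt} \times S^1$ is a longitude in a copy of $E$, so it is null-homologous in $\widetilde W$. Hence $H_1(Z) = H_1(\widetilde W)$, and $\phi$ is defined on $H_1(Z)$.

Let $F = \qq(s,t)$. The chain complex of $\widetilde W$ over $\qq[s^{\pm 1},t^{\pm 1}]$ is homotopy equivalent to a finite free complex, and setting $s = t = 1$ in this complex computes $H_*(\widetilde W;\qq)$. This substitution cannot increase the ranks of the boundary matrices. Since $H_2(\widetilde W;\qq) = H_2(\widetilde \Sigma;\qq) = 0$, we get $H_2(\widetilde W;F) = 0$. Moreover,
$$H_2(Z,\widetilde W;F) \cong H_2(\widetilde \Sigma \times D^2, \widetilde \Sigma \times S^1;F) \cong H_0(\widetilde \Sigma;F) = 0,$$
because $\widetilde \Sigma$ is connected and $\phi(\mu_0) \ne 1$. Therefore $H_2(Z;F) = 0$, and $K$ is algebraically slice by Theorem~\ref{criterionthm}. \qed

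\section{Proofs of Theorems~\ref{criterionthm} and~\ref{coverthm}}\label{proofsection}

\begin{proof}[Proof of Theorem~\ref{criterionthm}]
Let $R$ be obtained from $\qq(s)[t,t^{-1}]$ by inverting all nonzero elements coprime to $\Delta(t)$. This is a principal ideal domain with field of fractions $F = \qq(s,t)$. It is preserved by the involution, since $\Delta$ is symmetric.

We first compute the pairing on $\partial Z$. The map $\Lambda \to R$ sending $t$ to $\phi(\mu_i)$ is injective, hence flat. So $H_*(M_i;R)$ is torsion, and $H_1(M_i;R)$ is $A \otimes_\Lambda R$, the tensor product being taken along this map.

For $i \ne 0$, write $\phi(\mu_i) = t^k s^l$ with $l \ne 0$. Then $H_1(M_i;R)$ is annihilated by $\Delta(t^k s^l)$. If $\theta \neq 0$ is a root of $\Delta$, then $\theta^k s^l$ is transcendental over $\qq$, and so is not a root of $\Delta$. Thus $\Delta(t^k s^l)$ is coprime to $\Delta(t)$. It is therefore a unit of $R$, and $H_1(M_i;R) = 0$.

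For $i = 0$, note that $R/\Delta R = (\Lambda/\Delta\Lambda) \otimes_\qq \qq(s)$. Consequently
$$H_1(\partial Z;R) = A \otimes_\qq \qq(s),$$
and up to an overall sign the pairing is
\begin{equation}\label{extended}
\Bl(x \otimes p, y \otimes q) = \Bl_K(x,y) \otimes p\bar q \ \in\ (\Delta^{-1}\Lambda/\Lambda) \otimes_\qq \qq(s) = \Delta^{-1}R/R.
\end{equation}

Next we find a metabolizer for this pairing. Let $j \colon H_1(\partial Z;R) \to TH_1(Z;R)$ be induced by inclusion, and let $P = \ker j$. By hypothesis $H_2(Z;R)$ is torsion. So duality and~\eqref{uct} give a diagram, commutative up to sign,
$$
\begin{CD}
H_2(Z,\partial Z;R) @>{\partial}>> H_1(\partial Z;R) \\
@V{\cong}VV @VV{\Bl}V \\
\Hom(TH_1(Z;R),F/R) @>{j^*}>> \Hom(H_1(\partial Z;R),F/R).
\end{CD}
$$
The image of $\partial$ is $P$. Hence $x \in P^\perp$ if and only if every homomorphism $TH_1(Z;R) \to F/R$ vanishes on $j(x)$, that is, if and only if $j(x) = 0$. So $P = P^\perp$, and $\dim_{\qq(s)} P = \frac12 \dim_\qq A$.

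Finally we set $s = 1$. Let $P'$ be the intersection of $P$ with the free $\qq[s,s^{-1}]$--module $A \otimes_\qq \qq[s,s^{-1}]$. The quotient of this free module by $P'$ is torsion-free, so $P'$ is a direct summand, of rank $\frac12 \dim_\qq A$. Therefore
$$P_1 = \{ v(1) \mid v(s) \in P' \}$$
is a half-dimensional subspace of $A$. It is a $\Lambda$--submodule, because $P'$ is. For $v = \sum v_k s^k$ and $w = \sum w_l s^l$ in $P'$, formula~\eqref{extended} gives
$$\sum_{k,l} \Bl_K(v_k,w_l) \otimes s^{k-l} = 0.$$
Putting $s = 1$ yields $\Bl_K(v(1),w(1)) = 0$. Thus $P_1$ is a metabolizer for $\Bl_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coverthm}]
A compact manifold has the homotopy type of a finite complex~\cite{West}, so we may treat $(W,\Sigma)$ as a finite CW pair. Choose a surjection $H_1(W) \cong H_1(\Sigma) \to \zz$. Let $C$ be the relative chain complex of the associated infinite cyclic cover. It is free of finite rank over $\zz[z,z^{-1}]$, where $z$ generates the deck group.

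The complex $C/(z-1)C = C_*(W,\Sigma)$ is free and acyclic, so it has a chain contraction. Lift this to a $\zz[z,z^{-1}]$--linear map $h \colon C \to C$ of degree one. Then $u = \partial h + h \partial$ is a null-homotopic chain map, congruent to the identity modulo $z-1$. Its determinant $f(z)$ therefore has $f(1) = 1$. By the Cayley--Hamilton theorem, $f \cdot \mathrm{id} = u\,q(u)$ for some polynomial $q$ over $\zz[z,z^{-1}]$. So multiplication by $f$ is null-homotopic on $C$. After multiplying by a power of $z$, we may write
$$f = f_0 + f_1 z + \dots + f_d z^d.$$

Now choose an odd prime $n \ge d+2$, and let $(\widetilde W,\widetilde \Sigma)$ be the corresponding $n$--fold cover. Its chain complex is $C/(z^n-1)C$, so $f$ annihilates its homology and cohomology with any coefficients.

(1) The surface $\widetilde \Sigma$ is connected because $H_1(\Sigma) \to \zz$ is onto. The curve $\partial \Sigma$ is null-homologous, so it has $n$ lifts $\mu_i = z^i \mu_0$. Note that, as on any compact connected oriented surface, a class in $H^1(\widetilde \Sigma;\zz)$ can be chosen to take any prescribed integer values on the $\mu_i$, provided their sum is zero.

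(2) The irreducible factors of $z^n - 1$ over $\qq$ are $z-1$ and a polynomial of degree $n-1 > d$. Neither divides $f$, so $f$ is a unit of $\qq[z]/(z^n-1)$. Since it annihilates $H_*(\widetilde W,\widetilde \Sigma;\qq)$, this homology is zero.

(3) We use the exact sequence
$$H^1(\widetilde W;\zz) \to H^1(\widetilde \Sigma;\zz) \to H^2(\widetilde W,\widetilde \Sigma;\zz),$$
whose maps commute with $z^*$. Choose $w \in H^1(\widetilde \Sigma;\zz)$ with values $(1,\dots,1,1-n)$ on $(\mu_0,\dots,\mu_{n-1})$. The last group is annihilated by $f$, so $f(z^*)w$ extends to a class $a \in H^1(\widetilde W;\zz)$. Since $d \le n-2$,
$$a(\mu_0) = \sum_{i=0}^d f_i\, w(\mu_i) = f(1) = 1.$$
Next choose a class on $\widetilde \Sigma$ with values $(0,1,\dots,1,2-n)$. By (2) the last group in the sequence is finite, so a nonzero multiple of this class extends to some $b \in H^1(\widetilde W;\zz)$. Then $b(\mu_0) = 0$, and $b(\mu_i) \ne 0$ for $i \ne 0$. The homomorphism $\phi(\gamma) = t^{a(\gamma)} s^{b(\gamma)}$ satisfies~\eqref{phicond}.
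\end{proof}

\section{Comparison with rational concordance}

The two conditions in~\eqref{phicond} correspond to the two difficulties met in~\cite{CLR}. In the fixed 4--fold cover used there, a cohomology class on the boundary is only known to extend after multiplication by an odd integer $c$. What one learns then concerns the $(c,1)$--cable, and a separate theorem is needed to return to the original knot. The difficulty is real: the figure eight knot is slice in a rational homology ball (see~\cite{Cha2}), so Theorem~\ref{criterionthm} fails if $\phi(\mu_0)$ is allowed to be an arbitrary nontrivial power of $t$. Choosing $n$ after $f$ is what allows us to take $c = 1$.

The second difficulty is that the copies of $K$ in a cover may cancel one another, as they do in $\partial(M \times [0,1])$. In~\cite{CLR} this is overcome by comparing infinitely many relations and applying Kawauchi's theorem. Here the variable $s$ makes the order of the first copy coprime to the orders of the others, so one relation is enough.

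The remaining ideas have earlier sources. Separating a pairing into parts of coprime order goes back to Levine~\cite{Lev1}. Lifting a chain contraction is a device of Vogel; see~\cite{Lev2, COT}. The proof that $P = P^\perp$ is the usual one, as in~\cite[Theorem 4.4]{COT}. The manifold $Z$ is a cover of a capped-off form of the infection cobordism used by Cochran, Harvey and Leidy~\cite{CHL}. Cha and Friedl~\cite{ChaFri} combined representations of finite groups with several free abelian variables to give a torsion obstruction, which detects the Bing double of the figure eight knot.

Our argument applies unchanged when $B^4$ is replaced by an integral homology ball. It does not give the version for $\zz_{(2)}$--homology balls that is used in~\cite{VanC} to treat iterated Bing doubles, and it does not address the results of~\cite{CLR} on the smooth invariants $\tau$ and $\delta$.

\begin{thebibliography}{99}

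\bibitem{Cha2} J. C. Cha, {\it The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. {\bf 189} (2007), no.~885.

\bibitem{Cha1} J. C. Cha, {\it Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. {\bf 12} (2010), 555--610.

\bibitem{ChaFri} J. C. Cha and S. Friedl, {\it Twisted torsion invariants and link concordance}, Forum Math. {\bf 25} (2013), 471--504.

\bibitem{ChaKim} J. C. Cha and T. Kim, {\it Covering link calculus and iterated Bing doubles}, Geom. Topol. {\bf 12} (2008), 2173--2201.

\bibitem{CLR} J. C. Cha, C. Livingston and D. Ruberman, {\it Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. {\bf 144} (2008), 403--410.

\bibitem{Cim} D. Cimasoni, {\it Slicing Bing doubles}, Algebr. Geom. Topol. {\bf 6} (2006), 2395--2415.

\bibitem{CHL} T. Cochran, S. Harvey and C. Leidy, {\it Link concordance and generalized doubling operators}, Algebr. Geom. Topol. {\bf 8} (2008), 1593--1646.

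\bibitem{COT} T. Cochran, K. Orr and P. Teichner, {\it Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) {\bf 157} (2003), 433--519.

\bibitem{FreQui} M. Freedman and F. Quinn, {\it Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{GomSti} R. Gompf and A. Stipsicz, {\it 4-manifolds and Kirby calculus}, Grad. Stud. Math. {\bf 20}, Amer. Math. Soc., 1999.

\bibitem{Har} S. Harvey, {\it Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. {\bf 12} (2008), 387--430.

\bibitem{Kea} C. Kearton, {\it Cobordism of knots and Blanchfield duality}, J. London Math. Soc. (2) {\bf 10} (1975), 406--408.

\bibitem{Lev1} J. Levine, {\it Invariants of knot cobordism}, Invent. Math. {\bf 8} (1969), 98--110.

\bibitem{Lev2} J. Levine, {\it Link invariants via the eta invariant}, Comment. Math. Helv. {\bf 69} (1994), 82--119.

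\bibitem{VanC} C. Van Cott, {\it An obstruction to slicing iterated Bing doubles}, J. Knot Theory Ramifications {\bf 22} (2013); arXiv:0907.4948.

\bibitem{West} J. West, {\it Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. (2) {\bf 106} (1977), 1--18.

\end{thebibliography}

\end{document}
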